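# A Short Proof of the Hosono–Lian–Yau Theorem on the Large Radius Limit of GKZ Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that the GKZ system of a reflexive polyhedron of type I or II has a point of maximally unipotent monodromy. At this point the indicial ring is the cohomology ring of the ambient toric variety, and the Frobenius method gives all the local solutions. We count the solutions by inverting one matrix, which is the identity at the large radius limit. Neither the rank theorem for GKZ systems, nor the Cohen–Macaulay property, nor the theory of $D$-modules is used. As applications, we treat the singular models of type III and the reducibility of the system.

## 1. Introduction

Since the work of Candelas et al. [1], predictions of mirror symmetry have been extracted from period integrals near a point of maximally unipotent monodromy [2]. For Calabi–Yau hypersurfaces in toric varieties [3], Batyrev [4] showed that the periods satisfy a hypergeometric system of Gel'fand, Kapranov and Zelevinsky [5].

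Hosono, Lian and Yau [6] located such a point for their models of type I and II. Using Sturmfels' theorem on radicals of initial ideals, they identified the leading terms of the system with a Stanley–Reisner ideal, and concluded that all indices vanish. They also recorded, as an observation, a formula for the local solutions in terms of intersection numbers. Uniqueness of the holomorphic solution was proved in [7]. The formula was later understood through series with values in cohomology [8][9][10].

The hard step is to show that these series give *all* the solutions. The general proofs known to us take the number of solutions from a global theory, in one of the following ways.

- One quotes the equality of rank and volume [5][11], which here rests on Hochster's theorem that normal semigroup rings are Cohen–Macaulay. One then compares the volume with the dimension of the cohomology.
- One uses regular holonomicity and Gröbner deformations [12].
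- One proves coherence of a $D$-module and computes the rank of a Jacobian or Batyrev ring [13][14][15].
- In the most elementary treatment, Borisov and Horja [16] avoid $D$-modules, but use the exactness of a Koszul complex. This again comes from the Cohen–Macaulay property.

We show that none of this is needed. The series give a lower bound for the number of solutions, so an upper bound suffices. The primitive relations give that bound by the determinant trick of Nakayama's lemma. The volume never enters.

The other ingredients have earlier sources, although we prove them all. Primitive relations are due to Batyrev [17]. The direct computation of the initial ideal is the standard one for unimodular triangulations [18][19]. The series is that of [6], and we use its support and its derivatives as Stienstra does [9]. Closest to our upper bound are the constructions of Pfaffian systems by linear algebra in [20][21]; in [20], however, the rank theorem is an input. Upper bounds have also been matched with Frobenius solutions in individual examples, as in [22].

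In section 2, we fix notation and state the theorem. In sections 3.1–3.4 we prove it, and in section 3.5 we turn to type III. In section 4, we apply the result to the mirror map and to reducibility. In the final section we discuss the hypotheses.

## 2. Toric Geometry and the $\Delta^*$-Hypergeometric System

### 2.1. Triangulations and compatible bases

Let $\Delta^*\subset\mathbf R^n$ be a reflexive polyhedron with integral points $\nu_0=0,\nu_1,\dots,\nu_p$. Put
$$\bar\nu_i=(1,\nu_i),\qquad Au=\sum_{i=0}^p u_i\bar\nu_i,\qquad L=\{l\in\mathbf Z^{p+1}\mid Al=0\}.$$
The lattice $L$ has rank $r=p-n$. The first coordinate of $Au$ is $|u|=\sum u_i$. We write $\mathbf N=\{0,1,2,\dots\}$, and $e_0,\dots,e_p$ for the unit vectors.

Let $T$ be a triangulation of $\Delta^*$ with vertices among the $\nu_i$. We record its $n$-simplices by their index sets $I$, and call a subset of some $I$ a *face*. The setting of [6, sect. 3.3] is a nonsingular maximal triangulation $T=T_\omega$ induced by a weight $\omega\in\mathbf R^{p+1}$. Explicitly:

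> **(2.1)** *For every $n$-simplex $I$ of $T$:*
>
> *(a) $0\in I$;*
>
> *(b) the linear function $h_I$ with $h_I(\bar\nu_i)=\omega_i$ for $i\in I$ satisfies $h_I(\bar\nu_j)<\omega_j$ for $j\notin I$;*
>
> *(c) the vectors $\bar\nu_i$ $(i\in I)$ form a basis of $\mathbf Z^{n+1}$.*

A *primitive collection* $P$ is a minimal non-face. By (a), it does not contain $0$. We put $e_P=\sum_{i\in P}e_i$. The Stanley–Reisner ideal $SR_T\subset\mathbf C[y_0,\dots,y_p]$ is generated by the monomials $y^{e_P}$.

Let $K(I)=\{l\in L_{\mathbf R}\mid l_j\ge0\text{ for }j\notin I\}$. A $\mathbf Z$-basis $l^{(1)},\dots,l^{(r)}$ of $L$ is *compatible* with $T$ if the cone it generates contains every $K(I)$. Such bases exist: by (3.1) below, $\sum_IK(I)$ is strongly convex, and we may dualize a regular cone of dimension $r$ inside its dual. We fix any compatible basis and set
$$l(m)=\sum_k m_kl^{(k)},\qquad D_i(\rho)=\sum_k l^{(k)}_i\rho_k,\qquad D_P(\rho)=\prod_{i\in P}D_i(\rho).$$

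### 2.2. The system and its indicial ideal

With $\partial_i=\partial/\partial a_i$, the $\Delta^*$-hypergeometric system is
$$\sum_i\bar\nu_i\,a_i\partial_i\Pi=-\bar\nu_0\Pi,\qquad \partial^u\Pi=\partial^v\Pi\quad(u,v\in\mathbf N^{p+1},\ Au=Av).\tag{2.2}$$
The first order equations say that $w=a_0\Pi$ is locally a function of the variables $x_k=(-1)^{l_0^{(k)}}a^{l^{(k)}}$.

On such functions $a_i\partial_i$ acts as $D_i(\theta)$, where $\theta_k=x_k\,\partial/\partial x_k$. Hence $a_0a^u\partial^ua_0^{-1}$ acts as $q_u(\theta)$, where
$$q_u(\rho)=\prod_{j=1}^{u_0}\big(D_0(\rho)-j\big)\prod_{i=1}^p\prod_{j=0}^{u_i-1}\big(D_i(\rho)-j\big).\tag{2.3}$$
The remaining equations become
$$q_u(\theta)w=(-1)^{u_0-v_0}x^m\,q_v(\theta)w\qquad\text{for } u-v=l(m).\tag{2.4}$$
By a *solution* we mean a holomorphic solution $w(x)$ of (2.4).

The toric ideal $\mathcal I_A$ is spanned by the binomials $y^u-y^v$ with $Au=Av$. We write $LT_\omega$ for the terms of largest $\omega$-weight. The *indicial ideal* is generated by the $q_u(\rho)$, where $y^u$ runs over the leading terms of the reduced Gröbner basis of $\mathcal I_A$. Its zeros are the *indices*.

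### 2.3. Cohomology ring and the main statement

Define the graded ring
$$H=\mathbf C[\rho_1,\dots,\rho_r]/\mathcal J,\qquad \mathcal J=\langle D_P(\rho)\mid P\text{ primitive}\rangle .$$
We write $J_k$ and $D_i$ for the classes of $\rho_k$ and $D_i(\rho)$.

The substitution $y_i\mapsto D_i(\rho)$ is the restriction of polynomials to $L_{\mathbf C}$. Thus $H$ is the quotient of $\mathbf C[y]$ by $SR_T$ and the components of $\sum\bar\nu_iy_i$. Let $\Sigma$ be the fan over $T$. We quote the Jurkiewicz–Danilov theorem and Poincaré duality [23, sect. 5.2]:

> **(2.5)** *For the simplicial projective toric variety $\mathbf P_\Sigma$, this quotient is $H^{2*}(\mathbf P_\Sigma,\mathbf C)$, and $D_1,\dots,D_p$ are the toric divisors. Integration $\langle\ \rangle:H\to\mathbf C$ is supported in degree $n$, and the pairing $\langle\alpha\beta\rangle$ is nondegenerate.*

We need this only to express the result through the intersection numbers $C_{i_1\cdots i_n}=\langle J_{i_1}\cdots J_{i_n}\rangle$.

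The Frobenius series of [6] is
$$w_0(x,\rho)=\sum_{m\in\mathbf N^r}c_{l(m)}(\rho)\,x^{m+\rho},\qquad c_l(\rho)=\frac{\Gamma(1-l_0-D_0(\rho))}{\prod_{i=1}^p\Gamma(1+l_i+D_i(\rho))}.\tag{2.6}$$
As is customary (see [24]), we omit the terms with $l_0>0$, whose numerators have a pole at $\rho=0$. There are none when all $l_0^{(k)}\le0$.

The following contains the theorem of [6, sect. 3.3], including the formula (3.28) of that paper.

> **(2.7) Theorem.** *Assume (2.1).*
>
> *(i) $LT_\omega(\mathcal I_A)=SR_T$, and the primitive relations give the reduced Gröbner basis of $\mathcal I_A$.*
>
> *(ii) The indicial ideal is $\mathcal J$, and the only index is $\rho=0$.*
>
> *(iii) The $H$-valued series $W=w_0(x,J)$ converges on a punctured polydisc $0<|x_k|<\varepsilon$. Near each point of it, $\lambda\mapsto\lambda(W)$ is an isomorphism from the dual space $H^\vee$ onto the space of solutions. This space is spanned by the values at $\rho=0$ of*
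> $$w_0,\qquad \partial_{\rho_i}w_0,\qquad \sum_{i_1,\dots,i_k}C_{i_1\cdots i_n}\,\partial_{\rho_{i_1}}\cdots\partial_{\rho_{i_k}}w_0\quad(2\le k\le n).$$
>
> *(iv) The monodromy around $x_k=0$ multiplies $W$ by $e^{2\pi iJ_k}$. The point $x=0$ is maximally unipotent: the monodromies are unipotent, the single-valued solutions are the multiples of $w_0(x,0)$, and the solutions at most linear in the logarithms form a space of dimension $1+r$.*

## 3. Standard Monomials and Local Solutions

### 3.1. Toric ideal and the indices

Let $0\ne l\in K(I)$. The $\bar\nu_i$ $(i\in I)$ are independent, so $l_j>0$ for some $j\notin I$. Since $h_I(Al)=0$, we get
$$\omega\cdot l=\sum_{j\notin I}\big(\omega_j-h_I(\bar\nu_j)\big)l_j>0 .$$

By (a), $I$ is the only $n$-simplex containing $I\setminus\{0\}$, so this face lies in the boundary of $\Delta^*$. Let $g$ be the linear function which is $1$ at $\bar\nu_0$ and $0$ at the other vertices of $I$. Then $g(\bar\nu_j)\ge0$ for all $j$, and $l_0=-\sum_{j\notin I}g(\bar\nu_j)l_j\le0$. Together with compatibility, this gives:

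> **(3.1)** *If $0\neq l\in K(I)$, then $\omega\cdot l>0$ and $l_0\le0$. If also $l\in L$, then $l=l(m)$ with $0\ne m\in\mathbf N^r$.*

Call $u\in\mathbf N^{p+1}$, or the monomial $y^u$, *standard* if its support is a face. For any $u\in\mathbf N^{p+1}$, the point $Au$ lies in the relative interior of the cone over exactly one face. Its coordinates in that cone are integers by (c). Therefore:

> **(3.2)** *For each $u\in\mathbf N^{p+1}$ there is a unique standard $u^*$ with $Au^*=Au$. We have $|u^*|=|u|$, and $u-u^*\in K(I)$ for any $I$ containing the support of $u^*$.*

We now prove (i). If $u$ is not standard, then $y^u$ is the leading term of $y^u-y^{u^*}$ by (3.1). Conversely, let $f\in\mathcal I_A$. Its coefficients sum to zero over each fibre of $A$. A standard monomial of $f$ is therefore accompanied by another monomial of the same fibre, which is strictly heavier. So $LT_\omega(f)$ contains no standard monomial, and $LT_\omega(\mathcal I_A)=SR_T$.

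The vectors $e_P-e_P^*$ are the primitive relations. The binomials $y^{e_P}-y^{e_P^*}$ have the minimal generators of $SR_T$ as leading terms, and their other terms are standard. Hence they form the reduced Gröbner basis.

For (ii), we have $q_{e_P}=D_P$ because $0\notin P$. So the indicial ideal is $\mathcal J$. If $\rho$ is a zero of $\mathcal J$, the support of $l(\rho)$ contains no primitive collection, and is thus a face. Then $l(\rho)$ is a linear relation among independent vectors, so $\rho=0$.

By the Nullstellensatz, $\mathcal J$ contains all forms of some degree $d$. Thus $\mu=\dim H$ is finite and the $J_k$ are nilpotent.

### 3.2. An upper bound for the number of solutions

By (3.1) and (3.2), the equation (2.4) for $u=e_P$, $v=e_P^*$ has the form
$$D_P(\theta)w=x^{m_P}G_P(\theta)w,\qquad 0\ne m_P\in\mathbf N^r,\quad \deg G_P\le|P|.\tag{3.3}$$
The operator on the right vanishes at $x=0$, and its order is at most $|P|$. We use nothing else about it.

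Let $V$ be the space of polynomials in $\rho$ of degree at most $d$. Choose monomials $b_1=1,b_2,\dots,b_\mu$ which give a basis of $H$; their degrees are less than $d$. Choose a homogeneous basis $f_1,\dots,f_s$ of $\mathcal J\cap V$. The $b_j$ and the $f_i$ together form a basis of $V$. To a solution $w$ we attach the column vectors
$$B=\big(b_j(\theta)w\big)_j,\qquad F=\big(f_i(\theta)w\big)_i .$$

Write $f_i=\sum_Pg_{iP}D_P$, with $g_{iP}$ homogeneous of degree $\deg f_i-|P|$. Applying $g_{iP}(\theta)$ to (3.3) and summing gives
$$f_i(\theta)w=\sum_Px^{m_P}\,g_{iP}(\theta+m_P)\,G_P(\theta)\,w .$$
Each polynomial $g_{iP}(\rho+m_P)G_P(\rho)$ lies in $V$. Expanding it in our basis, we obtain
$$F=R(x)F+S(x)B,\tag{3.4}$$
where $R$ and $S$ are polynomial matrices, independent of $w$, which vanish at $x=0$.

Near the origin $1-R$ is invertible, so $F=(1-R)^{-1}SB$. Since $\rho_kb_j\in V$, the entries of $\theta_kB$ are constant linear combinations of those of $B$ and $F$. Hence
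$$\theta_kB=M_k(x)B\qquad(k=1,\dots,r),$$
with $M_k$ holomorphic near the origin.

Suppose that $B$ vanishes at a point of this neighbourhood where all $x_k\ne0$. Differentiating these equations shows that all derivatives of $B$ vanish there. Its first entry $w$ is then zero. We have shown:

> **(3.5)** *Near each point of a small punctured polydisc, the space of solutions has dimension at most $\dim H$.*

<u>Example: $\mathbf P(2,2,2,1,1)$</u>

Here $l^{(1)}=(-4,1,1,1,0,0,1)$ and $l^{(2)}=(0,0,0,0,1,1,-2)$. The primitive collections are $\{1,2,3,6\}$ and $\{4,5\}$, and (3.3) reads
$$\theta_1^3(\theta_1-2\theta_2)w=x_1\prod_{j=1}^4(4\theta_1+j)\,w,\qquad \theta_2^2w=x_2(\theta_1-2\theta_2)(\theta_1-2\theta_2-1)w .$$
We may take $d=5$, and for the $b_j$ the eight monomials $\rho_1^\alpha\rho_2^\beta$ with $\alpha\le3$, $\beta\le1$. The diagonal block of $1-R$ in degree five has as its determinant the resultant of the two principal symbols,
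$$(1-4x_2)^3\big((1-256x_1)^2-512^2x_1^2x_2\big).$$
Its factors are the two familiar components of the discriminant.

### 3.3. Convergent series solutions

The functional equation of $\Gamma$ gives a constant $C$ such that, for $|z|\le\frac12$ and $k\in\mathbf N$,
$$\Big|\frac1{\Gamma(1+k+z)}\Big|\le\frac{C2^k}{k!},\qquad \Big|\frac1{\Gamma(1-k+z)}\Big|\le C2^kk!,\qquad |\Gamma(1+k-z)|\le C2^kk!.$$
Let $l\in L$ with $l_0\le0$. Its positive entries have some sum $N$, and its negative entries have sum $-N$. For small $\rho$, the multinomial theorem gives
$$|c_l(\rho)|\le C^{p+1}4^N\frac{\prod_{l_i<0}(-l_i)!}{\prod_{l_i>0}l_i!}\le C^{p+1}4^N\frac{N!}{\prod_{l_i>0}l_i!}\le C^{p+1}(4p)^N .$$
For $l=l(m)$, the number $N$ is at most a constant times $\sum m_k$. Hence $x^{-\rho}w_0(x,\rho)$ is holomorphic near $(x,\rho)=(0,0)$.

Substituting $J$ in the Taylor expansion in $\rho$, we get
$$W=x^JU(x),\qquad x^J=\exp\Big(\sum_kJ_k\log x_k\Big),$$
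with $U$ holomorphic at $0$. The element $U(0)=c_0(J)$ has constant term $1$. So $W(x)$ is a unit of $H$ for small $x$.

To verify the equations, define for $v\in\mathbf Z^{p+1}$ with $v_0<0$
$$\phi_v=(-1)^{v_0+1}\frac{\Gamma(-v_0-D_0)}{\prod_{i=1}^p\Gamma(1+v_i+D_i)}\,a^vx^J .$$
Since $\partial_i(a^vx^J)=(v_i+D_i)a^{v-e_i}x^J$, we have $\partial_i\phi_v=\phi_{v-e_i}$ for $i=0,\dots,p$. Also $W/a_0=\sum_l\phi_{l-e_0}$, summed over the $l$ occurring in (2.6). We claim that for $u\in\mathbf N^{p+1}$,
$$\partial^u(W/a_0)=\sum_l\phi_{l-e_0-u}=\sum_{v_0<0,\ Av=-\bar\nu_0-Au}\phi_v .\tag{3.6}$$

Every term of the middle sum occurs on the right. Conversely, take $\phi_v\neq0$ on the right and write $v=l-e_0-u$ with $l\in L$. If $v_i<0$, then $1/\Gamma(1+v_i+D_i)$ is divisible by $D_i$. So $\{i\ge1\mid v_i<0\}$ contains no primitive collection, and lies in some $I$. For $j\notin I$ we have $j\geq 1$ and $l_j\ge v_j\ge0$. Thus $l\in K(I)$, and by (3.1) it occurs in (2.6). This proves (3.6).

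The right side of (3.6) depends on $u$ only through $Au$, and $W$ is a function of $x$. Therefore:

> **(3.7)** *For every $\lambda\in H^\vee$, the function $\lambda(W)$ is a solution.*

### 3.4. Monodromy and the local solutions

Continuation around $x_k=0$ multiplies $W=x^JU$ by $e^{2\pi iJ_k}$. These elements generate the algebra $H$, since their logarithms are finite series.

Suppose $\lambda(W)=0$. By analytic continuation, $\lambda(hW)=0$ for all $h\in H$. As $W(x)$ is a unit, $\lambda=0$. So (3.7) gives $\dim H$ independent solutions, and by (3.5) they span all solutions.

Taylor's formula gives
$$k!\,\langle J_{i_{k+1}}\cdots J_{i_n}W\rangle=\sum_{i_1,\dots,i_k}C_{i_1\cdots i_n}\,\partial_{\rho_{i_1}}\cdots\partial_{\rho_{i_k}}w_0\big|_{\rho=0}\qquad(0\le k\le n).$$
By (2.5), the functionals on the left span $H^\vee$.

In (3.2), $|e_i^*|=1$ forces $e_i^*=e_i$, so every primitive collection has at least two elements. Hence $1,J_1,\dots,J_r$ is a basis of $H$ in degrees at most one. The solutions with $k\le1$ therefore have the same span as $w_0$ and the $\partial_{\rho_i}w_0$ at $\rho=0$. This proves (iii).

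Under the isomorphism with $H^\vee$, the logarithm $N_k$ of the $k$-th monodromy is the transpose of multiplication by $2\pi iJ_k$. So $\lambda(W)$ is killed by all products of $j+1$ of the $N_k$ exactly when $\lambda$ vanishes in degrees greater than $j$. For $j=0$ and $j=1$ these spaces have dimensions $1$ and $1+r$, and the first is spanned by $w_0(x,0)$. This proves (iv) and completes the proof of (2.7). ∎

### 3.5. Singular models of type III

We now drop (c), and keep (a) and (b). Every reflexive polyhedron has such a triangulation using all its integral points [3]. Condition (c) was not used for (3.1), for the finiteness of $\dim H$, for (3.7), or for the injectivity of $\lambda\mapsto\lambda(W)$. Other indices may now occur, but the following remains true.

> **(3.8)** *Assume (a) and (b). The solutions of the form $\sum_{m\in\mathbf N^r}x^m\psi_m(\log x)$, with polynomials $\psi_m$, are exactly the $\lambda(W)$.*

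The argument uses lowest terms, in the spirit of [7] and [12]. Take a nonzero solution of this form. Let $m$ be minimal, in the componentwise order, with $\psi_m\ne0$, and put $l=l(m)$. Whenever $0\ne u-v\in K(I)$, (2.4) and (3.1) give
$$q_u(m+\theta)\psi_m=0,\qquad\text{and hence}\qquad q_u(m)=0.\tag{3.9}$$

After clearing denominators, (3.2) still applies to $u=Ne_P$ for a suitable $N\ge1$. Since $D_i(m)=l_i$, (3.9) shows that $l_i\ge0$ for some $i\in P$. This holds for every $P$, so the negative entries of $l$ lie in a face, and $l\in K(I)$ for some $I$.

If $l\ne0$, take for $u$ and $v$ its positive and negative parts. Then $u_0=0$ by (3.1), and $q_u(m)=\prod u_i!\neq0$, contrary to (3.9). So $m=0$, and a solution of this form is determined by $\psi_0$.

Finally, $q_{Ne_P}$ is $D_P$ times a polynomial with nonzero constant term. The latter acts invertibly on polynomials in $\log x$, so $D_P(\theta)\psi_0=0$. The functional $f\mapsto f(\theta)\psi_0|_{\log x=0}$ therefore belongs to $H^\vee$, and it determines $\psi_0$. The space in question thus has dimension at most $\dim H$, which proves (3.8).

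## 4. Applications to Mirror Symmetry

We return to the hypotheses (2.1).

### 4.1. The holomorphic period and the mirror map

Every $l\in L$ with $l_1,\dots,l_p\ge0$ lies in each $K(I)$, and so occurs in (2.6). Hence
$$w_0(x,0)=\sum_{l\in L,\ l_1,\dots,l_p\ge0}(-1)^{l_0}\frac{(-l_0)!}{l_1!\cdots l_p!}\,a^l .$$
This is the constant term in $X$ of the geometric series for $a_0/\sum_i a_iX^{\nu_i}$. Thus the unique holomorphic solution is the period over the torus cycle, as in [7].

The ratios $t_k=\partial_{\rho_k}w_0/(2\pi i\,w_0)|_{\rho=0}$ differ from $(\log x_k)/2\pi i$ by holomorphic functions. So the $e^{2\pi it_k}$ are local coordinates at $x=0$, and they define the mirror map.

### 4.2. Cohomology of the hypersurface and reducibility

In examples, Hosono, Lian and Yau factor $\theta_{a_0}=D_0(\theta)$ out of operators from the left. They observe that this replaces $C_{i_1\cdots i_n}$ by the couplings $K_{i_1\cdots i_{n-1}}=-\langle D_0J_{i_1}\cdots J_{i_{n-1}}\rangle$ of the Calabi–Yau hypersurface. We prove a local version; compare [15] for a $D$-module treatment.

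Call *reduced system* the set of operators $Q$, polynomial in $\theta$ with coefficients holomorphic at $x=0$, such that $\theta_{a_0}Q$ annihilates every solution.

> **(4.1)** *A solution $\lambda(W)$ satisfies the reduced system if and only if $\lambda$ vanishes on $\mathrm{Ann}(D_0)$. These solutions are spanned by*
> $$\sum_{i_1,\dots,i_k}K_{i_1\cdots i_{n-1}}\,\partial_{\rho_{i_1}}\cdots\partial_{\rho_{i_k}}w_0\big|_{\rho=0}\qquad(0\le k\le n-1).$$

For $Q$ in the reduced system, write $QW=x^J\sum_m h_mx^m$. Then $(l(m)_0+D_0)h_m=0$. If $l(m)_0\ne0$, the first factor is a unit and $h_m=0$. Otherwise $D_0h_m=0$. So $QW$ takes values in $\mathrm{Ann}(D_0)$, which proves one direction.

For the converse, the holomorphic vectors $x^{-J}b_j(\theta)W$ take the values $b_j(J)U(0)$ at the origin, and these form a basis of $H$. Given $h\in\mathrm{Ann}(D_0)$, we can therefore find a holomorphic combination $Q$ of the $b_j(\theta)$ with $QW=hx^J$. This $Q$ belongs to the reduced system. If it kills $\lambda(W)$, then $\lambda(hx^J)=0$. The constant term of this polynomial in $\log x$ is $\lambda(h)$, so $\lambda(h)=0$.

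By (2.5), the functionals vanishing on $\mathrm{Ann}(D_0)$ are those of the form $h\mapsto\langle\gamma D_0h\rangle$. The formula now follows as in section 3.4.

That these solutions are exactly the periods over vanishing cycles is the hyperplane conjecture, for which we refer to the recent preprint of Lee [24]. We neither use nor prove it.

## 5. Conclusion and Discussions

We have derived the theorem from the rule $u\mapsto u^*$. It lowers the weight, which gives the leading terms and the factor $x^{m_P}$ in (3.3). It also preserves the degree, which keeps (3.4) inside one finite-dimensional space. The Frobenius series then attains the resulting bound.

The hypothesis $T=T_\omega$ is part of the statement (3.28) of [6]. At the end of section 3.1 of that paper it is asserted to hold for every nonsingular maximal triangulation. This is not so, as the classical twisted triangle [25] shows.

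Take the simplex $\{z\in\mathbf R^4_{\ge0}\mid\sum z_i=4\}$, with origin $(1,1,1,1)$. In the facet $z_4=0$, put $\alpha_i=4e_i$ and $\beta_i=e_i+e_1+e_2+e_3$, for $i$ modulo $3$. The three segments $\alpha_i\beta_{i+1}$ are primitive and disjoint. They extend to a triangulation of the boundary using all integral points, and coning gives a triangulation with (a) and (c). Since $\alpha_i+4\beta_{i+1}=\alpha_{i+1}+4\beta_i$, condition (b) and (3.1) would give
$$\omega(\alpha_i)+4\omega(\beta_{i+1})<\omega(\alpha_{i+1})+4\omega(\beta_i).$$
Summing over $i$ gives a contradiction.

Types I and II must therefore be understood with a projective fan, as they are in section 3.3 of [6]. For an arbitrary reflexive polyhedron, (3.8) still provides a boundary point with a unique holomorphic solution, at which the logarithmic solutions with exponents in $\mathbf N^r$ are described by the cohomology ring.
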